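\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\bs}{\boldsymbol}
\newcommand{\A}{\bs A}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\om}{\bs\omega}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\lev}{\operatorname{lev}}
\title{Fourth-Power Volume Sampling: A Power Saving in Error Bounds for CUR Matrix Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the CUR approximation of a real matrix of rank $t$ from exactly $k$ rows and $k$ columns. For $t\ge 2k$, volume sampling and generalized interlacing families both give a worst-case squared spectral error of order $k^2t\,\sigma_{k+1}^2$. We lower the power of $k$ when $t$ is large. If $t\ge k^{2k}$, then some choice of rows and columns has squared error $O(k^{15/8}\log^4k)\,t\,\sigma_{k+1}^2$, with no assumption on the singular values or singular vectors. Under a spectral gap the exponent becomes $5/3$. Both bounds hold in the Frobenius norm, and neither follows from an estimate of the largest root of the expected polynomial. The proof samples clusters of rows according to the fourth power of the volume, and then picks a row from each cluster by a discrepancy argument. We also sharpen the explicit bound of Cai, Xu and Xu for every $t$. Finally, we show that the exponent of $k$ cannot go below $1/2$ in the spectral norm or below $1$ in the Frobenius norm.
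\end{abstract}

\tableofcontents

\section{Introduction}

Volume sampling was introduced by Deshpande, Rademacher, Vempala and Wang \cite{DRVW06} for low-rank approximation. It selects a set of vectors with probability proportional to the square of the volume that they span. It has since been used for column subset selection \cite{DR10,BBC20}, linear regression \cite{DW17} and CUR decompositions \cite{ZO18,CK20}. It also supplies the weights in the generalized interlacing families of Cai, Xu and Xu \cite{CXX}.

The strength of the method is that its averages can be computed exactly by the Cauchy--Binet formula. However, these averages do not detect a small family of subsets that perform much better than the rest.

This paper constructs such subsets for the CUR decomposition, which approximates a matrix by a few of its own rows and columns. The main tool is a cancellation inequality for sampling by the \emph{fourth} power of the volume. It allows us to combine sampling with a rounding argument from discrepancy theory.

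\subsection{CUR matrix decompositions}

Write $[n]=\{1,\ldots,n\}$. For $\A\in\R^{n\times d}$, let $\A_{S,W}$ be the submatrix with rows in $S$ and columns in $W$, where a colon stands for all indices. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $\A$, and let $\A_k$ be its rank-$k$ truncated singular value decomposition. We call $(S,W)$ a \emph{$k$-cross} if $|S|=|W|=k$ and $\A_{S,W}$ is invertible. Its residual is
\[
\Res(S,W):=\A-\A_{:,W}(\A_{S,W})^{-1}\A_{S,:}.
\]

\begin{problem}{\rm (Classical CUR problem)}\label{pr}
Let $\A$ have rank $t>k$. How small can $\|\Res(S,W)\|_2^2/\sigma_{k+1}^2$ be made by the choice of a $k$-cross $(S,W)$?
\end{problem}

\subsection{Our contributions}

Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

\subsubsection{Matrices of large rank}

The following is our main result.

\begin{theorem}\label{th-main}
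Let $\A\in\R^{n\times d}$ have rank $t$, let $2\le k<t$, and set
\[
\theta^2:=\|\A-\A_k\|_F^2+k^{2k}\,\|\A-\A_k\|_2^2 .
\]
Then there is a $k$-cross $(S,W)$ with
\begin{equation}\label{eq-main}
\|\Res(S,W)\|_F^2\le C\,k^{15/8}\log^4k\cdot\theta^2 .
\end{equation}
In particular, if $t\ge k^{2k}$, then
\begin{equation}\label{eq-main2}
\|\Res(S,W)\|_2^2\le\|\Res(S,W)\|_F^2\le C\,k^{15/8}\log^4k\cdot t\,\|\A-\A_k\|_2^2 .
\end{equation}
If $\sigma_k\ge k\theta$, then the exponent $15/8$ can be replaced by $5/3$ in both bounds.
\end{theorem}

\begin{remark}
The second term of $\theta^2$ cannot simply be dropped. Let $\bs J$ be the $(k+1)\times(k+1)$ matrix with all entries $1/(k+1)$, and let $\A=\bs J+\Lambda(\bs I-\bs J)$ with $\Lambda\to\infty$. Then $\|\A-\A_k\|_F=1$. The only nonzero entry of a residual is the reciprocal of an entry of $\A^{-1}$, so every squared error tends to $(k+1)^2$.
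\end{remark}

\subsubsection{Matrices of arbitrary rank}

For the remaining values of $t$ we record an explicit bound. It is a short consequence of ordinary volume sampling and the Marcus--Lopes inequality.

\begin{theorem}\label{th-all}
Let $\A$ have rank $t$ and let $1\le k<t$. Then there is a $k$-cross $(S,W)$ with
\[
\|\Res(S,W)\|_F^2\le\frac{(k+1)^2(t-k)}{1+\sum_{i=1}^k\sigma_{k+1}^2/\sigma_i^2}\cdot\|\A-\A_k\|_2^2 .
\]
\end{theorem}

\subsubsection{A lower bound}

Some positive power of $k$ is necessary in \eqref{eq-main2}, even under the gap condition.

\begin{theorem}\label{th-low}
For every sufficiently large $k$ there are matrices $\A$ of arbitrarily large rank $t$, with $\sigma_k\ge k\theta$, such that every $k$-cross satisfies
\[
\|\Res(S,W)\|_2^2\ge c\sqrt k\,t\,\|\A-\A_k\|_2^2
\quad\text{and}\quad
\|\Res(S,W)\|_F^2\ge c\,k\,t\,\|\A-\A_k\|_2^2 .
\]
\end{theorem}

\begin{remark}
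The natural goal is the bound $\|\Res(S,W)\|_F^2\le Ckt\,\sigma_{k+1}^2$ for all $t>k$, which would be optimal by Theorem \ref{th-low}. We do not prove it. Our power saving needs $t$ to be exponentially large in $k$, and we make no claim of a polynomial-time algorithm.
\end{remark}

In summary, consider the best exponent of $k$ in a bound that is linear in $t$ as $t\to\infty$.
\begin{itemize}
\item[(i)] In the spectral norm it lies in $[1/2,15/8]$, and in the Frobenius norm it lies in $[1,15/8]$. The previous upper bound was $2$.
\item[(ii)] Under the gap condition the upper endpoints become $5/3$.
\end{itemize}

\subsection{Comparison with previous work}

\subsubsection{Classical CUR matrix problem}

The study of Problem \ref{pr} goes back to Goreinov, Tyrtyshnikov and Zamarashkin \cite{GTZ97}. Zamarashkin and Osinsky \cite{ZO18} found a $k$-cross with
\begin{equation}\label{eq-ZO}
\|\Res(S,W)\|_F^2\le(k+1)^2\|\A-\A_k\|_F^2\le(k+1)^2(t-k)\,\sigma_{k+1}^2,
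\end{equation}
and Cortinovis and Kressner \cite{CK20} made this bound algorithmic. For $\|\A\|_2\le1$ and $\sigma_1>\sigma_k$, Cai, Xu and Xu \cite[Theorem 1.2]{CXX} obtained
\begin{equation}\label{eq-CXX}
\|\Res(S,W)\|_2^2\le\frac{(t-k+1)t}{(1-\sqrt{\alpha_k})^2}\,\sigma_{k+1}^2,
\qquad
\alpha_k=\frac{\sigma_{k+1}^{-2}-\frac1k\sum_{i\le k}\sigma_i^{-2}}{\sigma_{k+1}^{-2}-1}.
\end{equation}
Since $1-\alpha_k\le\frac1k\sum_{i\le k}\sigma_{k+1}^2/\sigma_i^2$, the factor in Theorem \ref{th-all} is at most $(k+1)(t-k)/(1-\alpha_k)$. This improves \eqref{eq-CXX} by a factor of at least $t/(k+1)$. In the worst case, however, Theorem \ref{th-all} reduces to \eqref{eq-ZO}. It is Theorem \ref{th-main} that lowers the power of $k$.

A conjecture in \cite{GTZ97} asserts that every real $n\times k$ matrix with orthonormal columns has a $k\times k$ submatrix whose inverse has norm at most $\sqrt n$. It was recently proved for $k=2$ \cite{SP26,Sun26} and is open for $3\le k\le n-3$. The preprint \cite{Piv26} builds on the case $k=2$ to sharpen pivoting guarantees, including those for cross approximation. We are not aware of an earlier worst-case bound for Problem \ref{pr} that is linear in $t$ and has a power of $k$ below $2$. A lower bound of order $t$ for column selection is given in \cite{DR10}.

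\subsubsection{The largest root of the expected polynomial}

The bound \eqref{eq-CXX} is derived from \cite[Theorem 1.1 and Proposition 4.3]{CXX}. These results bound the squared spectral error by the largest root of the real-rooted polynomial
\[
\sum_{r\ge0}(-1)^r\binom{k+r}{k}^2e_{k+r}\,x^{d-r},
\]
where $e_r$ is the $r$-th elementary symmetric function of $\sigma_1^2,\ldots,\sigma_t^2$. The roots $x_i$ are nonnegative, and their sum is $s=(k+1)^2e_{k+1}/e_k$. Newton's inequality $e_ke_{k+2}\le e_{k+1}^2$ gives $\sum_{i<j}x_ix_j\le\frac49s^2$ for $k\ge2$. Hence
\[
\max_i x_i\ge\frac1s\sum_ix_i^2\ge \frac s9 .
\]
If $\sigma_{k+1}=\cdots=\sigma_t$ and $\sigma_k\to\infty$, then $s\to(k+1)^2(t-k)\sigma_{k+1}^2$. Thus no estimate of this root can give Theorem \ref{th-main}.

\subsubsection{Sampling and rounding techniques}

Weights proportional to other powers of a determinant were used by Dan, Wang, Zhang, Zhou and Ravikumar \cite{DWZZR19} for entrywise $\ell_p$ approximation. They bound an exterior product by Riesz--Thorin interpolation. Our Lemma \ref{lem-level} bounds the same kind of product on each level set of the volume separately. Our columns are drawn from the determinantal process used in \cite{BBC20,CK24}, and Lemma \ref{lem-complete} is essentially in \cite{DW17,CK24}. Lemma \ref{lem-round} follows the iterated rounding of \cite{BF81,BG81}, with a control of the variance in the spirit of \cite{Ban19}.

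\section{Preliminaries}

\subsection{Notations}

For a matrix $\bs M$, let $\sigma_r(\bs M)$ be its $r$-th largest singular value. Let $e_r(\bs M)$ be the sum of the squares of its $r\times r$ minors, which equals the $r$-th elementary symmetric function of its squared singular values. Thus
\begin{equation}\label{eq-er}
\sigma_r(\bs M)^{2r}\le e_r(\bs M)\le\|\bs M\|_F^{2r}/r! .
\end{equation}
The Euclidean norm is $\|\cdot\|$, and $\log$ is the natural logarithm. For $\A$ of rank greater than $k$ and for $1\le s\le k$, put
\[
\kappa_s:=\sum_{i=1}^{k-s+1}\sigma_i^{-2}.
\]

\subsection{Linear algebra}

The first lemma completes a partial selection of rows.

\begin{lemma}\label{lem-complete}
Let $\bs C=\A_{:,W}$ have rank $k=|W|$, and let $\bs C_{S_0,:}$ have rank $p=|S_0|$. Suppose that a matrix $\bs E=\A-\bs C\bs\Theta$ vanishes on the rows in $S_0$. Then there is a $k$-cross $(S,W)$ with
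\[
\|\Res(S,W)\|_F^2\le(k-p+1)\|\bs E\|_F^2 .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app-complete}.
\end{proof}

\begin{lemma}[cf.\ \cite{ZO18}]\label{lem-ZO}
If $\A$ has rank greater than $k$, then some $k$-cross satisfies
\[
\|\Res(S,W)\|_F^2\le(k+1)^2e_{k+1}(\A)/e_k(\A).
\]
\end{lemma}
\begin{proof}
Volume sampling \cite{DRVW06} gives $k$ independent columns $\bs C$ with $\|\A-\bs C\bs C^\dagger\A\|_F^2\le(k+1)e_{k+1}(\A)/e_k(\A)$. Apply Lemma \ref{lem-complete} with $S_0=\emptyset$.
\end{proof}

\begin{lemma}\label{lem-ratio}
For $1\le s\le k$ we have
\[
\frac{e_{k+1}(\A)}{e_k(\A)}\le\frac{s}{\kappa_s}+\frac{\|\A-\A_k\|_F^2}{s}.
\]
\end{lemma}
\begin{proof}
Put $b_i=e_i(\A_k^\dagger)$ and $f_i=e_i(\A-\A_k)$. The ratio equals $\sum_{i\ge1}b_{i-1}f_i\big/\sum_{i\ge0}b_if_i$. For $i\le s$ we have $ib_i\ge\kappa_ib_{i-1}\ge\kappa_sb_{i-1}$, so $b_{i-1}f_i\le(s/\kappa_s)b_if_i$. For $i>s$ we have $if_i\le f_1f_{i-1}$, so $b_{i-1}f_i\le(f_1/s)b_{i-1}f_{i-1}$. Summing over $i$ proves the lemma.
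\end{proof}

\begin{lemma}\label{lem-col}
Let $\bs V\in\R^{d\times k}$ have orthonormal columns, and draw a $k$-subset $W$ with probability $\det(\bs V_{W,:})^2$. Fix a matrix $\bs G$ with $d$ columns and a diagonal matrix $\bs D\in\R^{k\times k}$. With probability at least $7/8$,
\[
\sigma_r\big(\bs G_{:,W}(\bs V_{W,:})^{-T}\bs D\big)\le\frac{9\|\bs G\|_F\|\bs D\|_F}{r}\qquad\text{for all }r\ge1 .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app-col}.
\end{proof}

\subsection{Rounding}

\begin{lemma}\label{lem-round}
Let $\mathcal H=\mathcal H'\oplus\mathcal H''$ be an orthogonal decomposition of a Euclidean space, with $\dim\mathcal H'\le r$ and $r>0$. Let $\bs z_a=\bs z_a'+\bs z_a''$ be finitely many random vectors in $\mathcal H$, each with finite support and mean zero. Assume that $\|\bs z_a'\|\le\beta$ always holds. Then there are points $\bs w_a$ in the support of $\bs z_a$ with
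\[
\Big\|\sum_a\bs w_a\Big\|^2\le2r\beta^2+2\sum_a\E\|\bs z_a''\|^2 .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app-round}.
\end{proof}

\section{Fourth-power volume sampling}

In this section $k\ge2$, $1\le l\le j\le k$ and $p=j-l+1$. Let $\bs q_1,\ldots,\bs q_M\in\R^j$. For a tuple $\om=(\omega_1,\ldots,\omega_i)\in[M]^i$, let $\bar{\bs Q}_{\om}$ be the matrix with rows $\bs q_{\omega_a}^T$, and put
\[
v(\om):=\det(\bar{\bs Q}_{\om}\bar{\bs Q}_{\om}^T)^{1/2},\qquad v(\emptyset):=1 .
\]
We write $\om_{-T}$ for the tuple with the positions in $T$ removed. If $\om\in[M]^p$ and $v(\om)>0$, we let $\bs X=[\bs x_1,\ldots,\bs x_p]:=\bar{\bs Q}_{\om}^\dagger$. Then $\bar{\bs Q}_{\om}\bs X=\bs I_p$ and $\bs X^T\bs X=(\bar{\bs Q}_{\om}\bar{\bs Q}_{\om}^T)^{-1}$. Jacobi's identity for complementary minors gives
\begin{equation}\label{eq-jacobi}
\det\big[(\bs X^T\bs X)_{T,T}\big]=\frac{v(\om_{-T})^2}{v(\om)^2},
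\qquad\text{and in particular}\qquad
\|\bs x_a\|=\frac{v(\om_{-a})}{v(\om)} .
\end{equation}

\subsection{Definition and moments}

\begin{definition}\label{def-four}
Let $\pi$ be a probability distribution on $[M]$ with $\sum_\omega\pi_\omega\bs q_\omega\bs q_\omega^T\succeq\bs I_j$. Fourth-power volume sampling draws $\om\in[M]^p$ with probability proportional to $v(\om)^4\prod_a\pi_{\omega_a}$. We denote its expectation by $\E_4$, and the expectation over independent indices with law $\pi$ by $\E_\pi$.
\end{definition}

Let $Z_i:=\E_\pi v(\omega_1,\ldots,\omega_i)^4$. The squared distance from $\bs q_\omega$ to a fixed $i$-dimensional subspace has $\pi$-mean at least $j-i$. Jensen's inequality therefore gives $Z_{i+1}\ge(j-i)^2Z_i$. Hence $Z_p>0$ and
\begin{equation}\label{eq-Z}
Z_{p-r}/Z_p\le\big(l(l+1)\cdots(l+r-1)\big)^{-2},\qquad 1\le r\le p .
\end{equation}

\begin{lemma}\label{lem-mom}
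We have
\[
\E_4\sum_a\|\bs x_a\|^2\le\frac kl,\qquad
\E_4\sum_a\|\bs x_a\|^4\le\frac k{l^2},\qquad
\E_4\sum_{r=1}^p\max(r,l)\,\sigma_r(\bs X)^2\le Ck\log k .
\]
\end{lemma}
\begin{proof}
For $|T|=r$, \eqref{eq-jacobi} gives $\E_4\det[(\bs X^T\bs X)_{T,T}]^2\le Z_{p-r}/Z_p$. The first two bounds follow from \eqref{eq-Z} with $r=1$ and the Cauchy--Schwarz inequality. For general $r$ the same argument gives
\[
\E_4\,e_r(\bs X)\le\frac{\binom pr}{l(l+1)\cdots(l+r-1)}\le\Big(\frac{e^2k}{r\max(r,l)}\Big)^r .
\]
By \eqref{eq-er} and Jensen's inequality, $\E_4\sigma_r(\bs X)^2\le e^2k/(r\max(r,l))$. Summing over $r$ gives the third bound.
\end{proof}

\subsection{Cancellation on level sets}

For a tuple of positive volume put $\lev(\om):=\lfloor\log_2v(\om)\rfloor$. For $\om\in[M]^p$ with $v(\om)>0$ define
\[
u_a:=\lev(\om_{-a})-\lev(\om).
\]
By \eqref{eq-jacobi},
\begin{equation}\label{eq-ua}
2^{u_a-1}<\|\bs x_a\|<2^{u_a+1}.
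\end{equation}
The next lemma shows that cancellation occurs among the vectors $\bs x_a$ of each dyadic size separately.

\begin{lemma}\label{lem-level}
For every integer $u$ and every function $\bs y:[M]\to\R^h$,
\[
\E_4\Big\|\sum_{a:\,u_a=u}\bs x_a\,\bs y(\omega_a)^T\Big\|_F^2\le4^{1-u}\,\frac k{l^2}\,\E_\pi\|\bs y\|^2 .
\]
\end{lemma}
\begin{proof}
By summing over coordinates, we may assume that $\bs y=y$ is scalar. Fix an integer $\lambda$. For $\bs\eta\in[M]^{p-1}$, define
\[
f(\bs\eta):=\bs q_{\eta_1}\wedge\cdots\wedge\bs q_{\eta_{p-1}}\quad\text{if }\lev(\bs\eta)=\lambda+u,
\]
and $f(\bs\eta):=0$ otherwise. The function $f$ is alternating, and $\|f(\bs\eta)\|=v(\bs\eta)$ on its support. Set
\[
\Phi(\om):=\sum_{a=1}^p(-1)^ay(\omega_a)f(\om_{-a}).
\]
The inner product of two exterior products is the corresponding minor of the Gram matrix. The cofactor formula for $\bs X^T\bs X$ therefore shows that
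\begin{equation}\label{eq-Phi}
v(\om)^2\Big\|\sum_{a:\,u_a=u}y(\omega_a)\bs x_a\Big\|^2=\|\Phi(\om)\|^2\qquad\text{if }\lev(\om)=\lambda .
\end{equation}

Now expand $\E_\pi\|\Phi\|^2$, where the average is over all tuples. For $a<a'$ and $\bs\zeta=\om_{-\{a,a'\}}$, we have $f(\om_{-a})=(-1)^{a'}f(\omega_{a'},\bs\zeta)$ and $f(\om_{-a'})=(-1)^{a-1}f(\omega_a,\bs\zeta)$. The cross term indexed by $(a,a')$ thus has mean
\[
-\E_\pi\Big\|\sum_{\omega\in[M]}\pi_\omega\,y(\omega)f(\omega,\bs\zeta)\Big\|^2\le0 .
\]
It follows that $\E_\pi\|\Phi\|^2\le p\,\E_\pi y^2\cdot\E_\pi\|f\|^2$.

If $\lev(\om)=\lambda$, then $v(\om)^2\le4^{\lambda+1}$. On the support of $f$ we have $4^\lambda\le4^{-u}v(\bs\eta)^2$. Together with \eqref{eq-Phi}, these bounds give
\[
\E_\pi\Big[\mathbf 1_{\lev(\om)=\lambda}\,v(\om)^4\Big\|\sum_{a:\,u_a=u}y(\omega_a)\bs x_a\Big\|^2\Big]
\le4^{1-u}p\;\E_\pi y^2\cdot\E_\pi\big[\mathbf 1_{\lev(\bs\eta)=\lambda+u}\,v(\bs\eta)^4\big].
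\]
Sum over $\lambda$, divide by $Z_p$, and use $Z_{p-1}/Z_p\le l^{-2}$.
\end{proof}

\subsection{A selection theorem}

For $\bs g\in\R^h$ and an integer $m\ge1$, put $\|\bs g\|_{(m)}^2:=\sum_i\min(i,m)\,\bs g(i)^2$. The saving in Theorem \ref{th-main} comes from the factor $1/m$ in the following result.

\begin{theorem}\label{th-select}
Assume that $\sum_\omega\bs q_\omega\bs q_\omega^T\succeq\bs I_j$ and $lm^3\le k$. Let $\bs\gamma_1,\ldots,\bs\gamma_M$ be finitely supported random vectors in $\R^h$, and set
\[
\Gamma_\omega:=\E\|\bs\gamma_\omega\|_{(m)}^2+k^2\|\E\bs\gamma_\omega\|^2,\qquad\Gamma:=\sum_\omega\Gamma_\omega .
\]
Then there are a tuple $\om\in[M]^p$ with $v(\om)>0$ and points $\bs g_a$ in the support of $\bs\gamma_{\omega_a}$ such that
\[
\Big\|\sum_{a=1}^p\bs x_a\bs g_a^T\Big\|_F^2\le C\,\frac{k\log^2k}{lm}\,\Gamma .
\]
\end{theorem}

\begin{proof}
The case $\Gamma=0$ is trivial, so by scaling we assume $\Gamma=1/2$. Put $\pi_\omega=\Gamma_\omega+1/(2M)$, and divide both $\bs q_\omega$ and $\bs\gamma_\omega$ by $\sqrt{\pi_\omega}$. This does not change the products $\bs x_a\bs g_a^T$. We are now in the setting of Definition \ref{def-four}, and
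\[
\E\|\bs\gamma_\omega\|^2\le\E\|\bs\gamma_\omega\|_{(m)}^2\le1,\qquad\|\E\bs\gamma_\omega\|\le1/k .
\]
Write $\Delta=k/(lm)$ and $b=\sqrt{m/l}$. The hypothesis $lm^3\le k$ says that $m^2\le\Delta$.

\medskip\noindent\emph{Truncation.}
Let $u$ be an integer with $2^u\le b/2$, and put $R=2^{-u}b\ge2$. Let $\bs\gamma_{\omega,u}$ be $\bs\gamma_\omega$ conditioned on $\|\bs\gamma_\omega\|\le R$. This event has probability at least $1-R^{-2}\ge3/4$, so $\E\|\bs\gamma_{\omega,u}\|_{(m)}^2\le4/3$. The shift of the mean, $\bs y_u(\omega):=\E\bs\gamma_{\omega,u}-\E\bs\gamma_\omega$, satisfies
\begin{equation}\label{eq-bias}
\|\bs y_u(\omega)\|\le\frac43\,\E\big[\|\bs\gamma_\omega-\E\bs\gamma_\omega\|\,\mathbf 1_{\|\bs\gamma_\omega\|>R}\big]\le\frac43\Big(\frac1R+\frac1{R^2}\Big)\le\frac{2^{u+1}}b .
\end{equation}
Draw $\om$ by fourth-power volume sampling, and let $L=\{a:2^{u_a}\le b/2\}$. For any choice of the points $\bs g_a$, we have $\sum_a\bs x_a\bs g_a^T=\bs T_1+\bs T_2+\bs T_3+\bs T_4$, where
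\begin{align*}
\bs T_1&=\sum_a\bs x_a(\E\bs\gamma_{\omega_a})^T,&
\bs T_2&=\sum_{a\in L}\bs x_a\,\bs y_{u_a}(\omega_a)^T,\\
\bs T_3&=\sum_{a\notin L}\bs x_a(\bs g_a-\E\bs\gamma_{\omega_a})^T,&
\bs T_4&=\sum_{a\in L}\bs x_a(\bs g_a-\E\bs\gamma_{\omega_a,u_a})^T.
\end{align*}
It suffices to choose the $\bs g_a$, as functions of $\om$, so that $\E_4\|\bs T_i\|_F^2\le C\Delta\log^2k$ for each $i$.

\medskip\noindent\emph{The term $\bs T_1$.}
We have $\|\bs T_1\|_F^2\le k^{-1}\sum_a\|\bs x_a\|^2$. By Lemma \ref{lem-mom}, its mean is at most $1\le\Delta$.

\medskip\noindent\emph{The term $\bs T_2$.}
By \eqref{eq-ua} and \eqref{eq-bias}, each summand with $2^{u_a}\le b/k$ has norm at most $4b/k^2$. The sum of these summands has squared norm at most $16b^2/k^2\le16\Delta$. There are at most $\log_2k$ integers $u$ with $b/k<2^u\le b/2$. For each of them, Lemma \ref{lem-level} and \eqref{eq-bias} give
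\[
\E_4\Big\|\sum_{a:\,u_a=u}\bs x_a\,\bs y_u(\omega_a)^T\Big\|_F^2\le4^{1-u}\frac k{l^2}\cdot\frac{4^{u+1}}{b^2}=16\Delta .
\]
The triangle inequality yields $\E_4\|\bs T_2\|_F^2\le C\Delta\log^2k$.

\medskip\noindent\emph{The term $\bs T_3$.}
For fixed $\om$, draw the points $\bs g_a$ with $a\notin L$ independently from the laws of $\bs\gamma_{\omega_a}$. Some outcome satisfies $\|\bs T_3\|_F^2\le\sum_{a\notin L}\|\bs x_a\|^2$. By \eqref{eq-ua}, $\|\bs x_a\|>b/4$ for $a\notin L$. Lemma \ref{lem-mom} then gives
\[
\E_4\|\bs T_3\|_F^2\le\frac{16}{b^2}\,\E_4\sum_a\|\bs x_a\|^4\le16\Delta .
\]

\medskip\noindent\emph{The term $\bs T_4$.}
Fix $\om$. For $a\in L$, the random matrix $\bs z_a=\bs x_a(\bs\gamma_{\omega_a,u_a}-\E\bs\gamma_{\omega_a,u_a})^T$ has mean zero, and
\[
\|\bs z_a\|_F\le2^{u_a+1}\cdot2\cdot2^{-u_a}b=4b .
\]
Let $\bs\phi_1,\ldots,\bs\phi_p$ be the left singular vectors of $\bs X$, and let $\bs e_i$ be the standard basis of $\R^h$. Every $\bs z_a$ lies in the span $\mathcal H$ of the orthonormal matrices $\bs\phi_r\bs e_i^T$. Let $\mathcal H'$ be spanned by those with $\max(r,l)\cdot i\le lm$. Then
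\[
\dim\mathcal H'\le\sum_{i\le m}\frac{lm}i\le lm(1+\log m).
\]
Every other pair $(r,i)$ has $\max(r,l)\min(i,m)\ge lm$. Since $\sum_a\langle\bs x_a,\bs\phi_r\rangle^2=\sigma_r(\bs X)^2$, we obtain
\[
\sum_{a\in L}\E\|\bs z_a''\|_F^2\le\frac4{3lm}\sum_r\max(r,l)\,\sigma_r(\bs X)^2 .
\]
Choose the points $\bs g_a$ with $a\in L$ by Lemma \ref{lem-round}. By Lemma \ref{lem-mom},
\[
\E_4\|\bs T_4\|_F^2\le32m^2(1+\log m)+C\Delta\log k\le C\Delta\log k .
\]
This completes the proof.
\end{proof}

\section{Matrices of large rank: Proof of Theorem \ref{th-main}}

We deduce Theorem \ref{th-main} from the following proposition, whose proof is given in Section \ref{sec-prop}.

\begin{prop}\label{prop-cur}
There are absolute constants $c_0>0$ and $k_0$ with the following property. Let $k_0\le k<t$ and $\theta=1$. Let $l,m$ be positive integers with
\[
3l\le k,\qquad lm^3\le k,\qquad\kappa_l\le\frac{c_0\,l^2}{k\log^2k}.
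\]
Then some $k$-cross satisfies $\|\Res(S,W)\|_F^2\le Ck^2\log^3k/m$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th-main}]
Scale $\A$ so that $\theta=1$. For bounded $k$ the result follows from \eqref{eq-ZO}, so we may assume that $k$ is large. Take
\[
l=\lceil c_0^{-1/2}k^{5/8}\log k\rceil,\qquad m=\lfloor(k/l)^{1/3}\rfloor\ge c\,k^{1/8}/\log k .
\]
If $\kappa_l\le k^{1/4}$, then Proposition \ref{prop-cur} gives \eqref{eq-main}. Otherwise let $s=\lceil k^{1/8}\rceil\le l$, so that $\kappa_s\ge\kappa_l>k^{1/4}$. Lemma \ref{lem-ratio} gives $e_{k+1}(\A)/e_k(\A)\le3k^{-1/8}$, and \eqref{eq-main} follows from Lemma \ref{lem-ZO}.

If $\sigma_k\ge k$, then $\kappa_l\le1/k$ for every $l$. Proposition \ref{prop-cur} applies with $l=\lceil c_0^{-1/2}\log k\rceil$ and $m=\lfloor(k/l)^{1/3}\rfloor$, and gives the exponent $5/3$.

Finally, $t\ge k^{2k}$ implies $\theta^2\le2t\sigma_{k+1}^2$, which proves \eqref{eq-main2}.
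\end{proof}

\subsection{Proof of Proposition \ref{prop-cur}}\label{sec-prop}

Write $\A=\bs U\bs\Sigma\bs V^T+\bs F$, where $\bs U\bs\Sigma\bs V^T=\A_k$ is a thin singular value decomposition. Then
\[
\bs U^T\bs F=\bs0,\qquad\bs F\bs V=\bs0,\qquad\|\bs F\|_F\le1,\qquad\|\bs F\|_2^2\le k^{-2k}.
\]
We will group together the nearly parallel rows of $\bs U$. There are few groups compared with $k^{2k}$, so $\bs F$ has nearly zero mean on each of them. Theorem \ref{th-select} then selects all but $O(l)$ of the rows, and Lemma \ref{lem-complete} supplies the rest. The constant $c_0\le1/400$ is fixed in Step 3, and $k_0$ is taken large after that.

\medskip\noindent\emph{Step 1: Clustering the rows.}
Let $\bs u_i^T$ be the rows of $\bs U$. Take a $k^{-3/2}$-net of the unit sphere of $\R^k$ with at most $(3k^{3/2})^k$ points. Assign each $i$ with $\bs u_i\ne\bs0$ to a net point nearest to $\bs u_i/\|\bs u_i\|$. This gives nonempty clusters $\Omega_1,\ldots,\Omega_M$. Define $\bs P\in\R^{n\times M}$ by
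\[
\bs P(i,\omega)=\frac{\|\bs u_i\|}{\big(\sum_{i'\in\Omega_\omega}\|\bs u_{i'}\|^2\big)^{1/2}}\quad\text{for }i\in\Omega_\omega,
\qquad\bs P(i,\omega)=0\quad\text{otherwise}.
\]
The columns of $\bs P$ are orthonormal. If each $\bs u_i$ is replaced by $\|\bs u_i\|$ times its net point, the resulting matrix has its columns in the range of $\bs P$. Hence $\|(\bs I-\bs P\bs P^T)\bs U\|_F\le k^{-3/2}\|\bs U\|_F$. We record
\begin{equation}\label{eq-P}
\|(\bs I-\bs P\bs P^T)\bs U\|_F\le\frac1k,\qquad
\|\bs P^T\bs F\|_F^2\le M\|\bs F\|_2^2\le3^kk^{-k/2}.
\end{equation}

\medskip\noindent\emph{Step 2: Selecting the columns.}
Let $\bs D=\operatorname{diag}(\sigma_1^{-1},\ldots,\sigma_{k-l+1}^{-1},0,\ldots,0)\in\R^{k\times k}$. Apply Lemma \ref{lem-col} to the three pairs $(\bs F,\bs I)$, $(\bs F,\bs D)$ and $(\bs P^T\bs F,\bs I)$. By a union bound, there is a $k$-subset $W$ for which $\bs Y:=\bs F_{:,W}(\bs V_{W,:})^{-T}$ satisfies
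\begin{equation}\label{eq-Y}
\sigma_r(\bs Y)^2\le\frac{81k}{r^2},\qquad
\sigma_r(\bs Y\bs D)^2\le\frac{81\kappa_l}{r^2},\qquad
\|\bs P^T\bs Y\|_F^2\le162k\,\|\bs P^T\bs F\|_F^2 .
\end{equation}
The matrix $\bs C:=\A_{:,W}=(\bs U\bs\Sigma+\bs Y)(\bs V_{W,:})^T$ has rank $k$, because $\bs U^T\bs C=\bs\Sigma(\bs V_{W,:})^T$.

Put $j=k-2l+1\ge l$. Choose $\bs O\in\R^{k\times j}$ with orthonormal columns that are supported on the first $k-l+1$ coordinates and are orthogonal to the $l$ leading right singular vectors of $\bs Y\bs D$. Then $\bs\Sigma\bs D\bs O=\bs O$, and $\|\bs Y\bs D\bs O\|_F^2\le81\kappa_l/l$ by \eqref{eq-Y}. Define
\begin{align*}
\bs E&:=\A-(\bs U\bs\Sigma+\bs Y)\bs V^T=\bs F-\bs Y\bs V^T,\\
\bs Q&:=(\bs U\bs\Sigma+\bs Y)\bs D\bs O=\bs U\bs O+\bs Y\bs D\bs O .
\end{align*}
The columns of $\A-\bs E$ and of $\bs Q$ lie in the range of $\bs C$, and $\|\bs E\|_F^2\le163k$.

Split $\bs Q=\bs P\bar{\bs Q}+\bs N$, where $\bar{\bs Q}:=\bs P^T\bs Q$ and $\bs N:=(\bs I-\bs P\bs P^T)\bs Q$. For $k\ge k_0$, \eqref{eq-P} and the hypothesis on $\kappa_l$ give
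\[
\|(\bs I-\bs P\bs P^T)\bs U\bs O\|_F+\|\bs Y\bs D\bs O\|_F\le\nu:=\frac{10}{\log k}\sqrt{\frac{c_0l}k}\le\frac12 .
\]
Since $\bs U\bs O$ has orthonormal columns, it follows that
\begin{equation}\label{eq-Q}
\|\bs N\|_F\le\nu,\qquad\sigma_j(\bar{\bs Q})\ge\tfrac12,\qquad\|\bs Q\|_2\le2 .
\end{equation}

\medskip\noindent\emph{Step 3: Selecting most of the rows.}
Let $\bs R_0\in\R^{k\times k}$ contain the right singular vectors of $\bs Y$ in order, and extend $\bs V\bs R_0$ to an orthogonal matrix $\bs R\in\R^{d\times d}$. The first $k$ columns of $\bs E\bs R$ have norms $\sigma_r(\bs Y)$. The other columns have total squared norm $\|\bs F\|_F^2\le1$. Put
\[
\bs G:=[\,\bs E\bs R,\ \tau\bs N\,],\qquad\tau^2:=\frac{k\log k}{m\nu^2}.
\]
Let $\bs\gamma_\omega^T$ be the row $\bs G_{i,:}/\bs P(i,\omega)$, where $i\in\Omega_\omega$ is drawn with probability $\bs P(i,\omega)^2$. Then $\E\bs\gamma_\omega^T$ is row $\omega$ of $\bs P^T\bs G=[\bs P^T\bs E\bs R,\bs0]$. Moreover, $\sum_\omega\E\,\bs\gamma_\omega(r)^2$ is at most the squared norm of column $r$ of $\bs G$. By \eqref{eq-P}, \eqref{eq-Y} and \eqref{eq-Q}, the quantity $\Gamma$ of Theorem \ref{th-select} satisfies
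\[
\Gamma\le\sum_{r\le k}\frac{81k}r+m+m\tau^2\nu^2+k^2(1+162k)\,3^kk^{-k/2}\le Ck\log k .
\]

Apply Theorem \ref{th-select} to the rows of $2\bar{\bs Q}$. We obtain $p=k-3l+2$ clusters $\omega_a$, whose rows in $\bar{\bs Q}$ form a matrix $\bar{\bs Q}_{\om}$ of rank $p$, together with indices $i_a\in\Omega_{\omega_a}$. Let $S_0=\{i_1,\ldots,i_p\}$ and $\bs X=\bar{\bs Q}_{\om}^\dagger$. For a matrix $\bs M$ with $n$ rows, let $\widehat{\bs M}$ have rows $\bs M_{i_a,:}/\bs P(i_a,\omega_a)$. The conclusion of the theorem reads
\begin{equation}\label{eq-steer}
\|\bs X\widehat{\bs E}\|_F^2+\tau^2\|\bs X\widehat{\bs N}\|_F^2\le C_1\frac{k^2\log^3k}{lm},
\end{equation}
where the absolute constant $C_1$ does not depend on $c_0$. In particular,
\[
\|\bs X\widehat{\bs N}\|_F^2\le C_1\frac{k\log^2k}l\,\nu^2=100\,C_1c_0 .
\]
We fix $c_0$ so that the right-hand side is at most $1/4$.

\medskip\noindent\emph{Step 4: Completing the selection.}
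The matrix $\bs I_j+\bs X\widehat{\bs N}$ has an inverse of norm at most $2$. Since $\bar{\bs Q}_{\om}\bs X=\bs I_p$,
\[
\widehat{\bs Q}=\bar{\bs Q}_{\om}+\widehat{\bs N}=\bar{\bs Q}_{\om}(\bs I_j+\bs X\widehat{\bs N}).
\]
Thus $\bs Q_{S_0,:}$ has rank $p$, and so does $\bs C_{S_0,:}$. Put $\bs B:=(\bs I_j+\bs X\widehat{\bs N})^{-1}\bs X\widehat{\bs E}$. Then $\widehat{\bs Q}\bs B=\widehat{\bs E}$, so $\bs E-\bs Q\bs B$ vanishes on the rows in $S_0$. This matrix has the form $\A-\bs C\bs\Theta$. By Lemma \ref{lem-complete}, \eqref{eq-Q} and \eqref{eq-steer}, some $k$-cross satisfies
\[
\|\Res(S,W)\|_F^2\le3l\,\big(\|\bs E\|_F+4\|\bs X\widehat{\bs E}\|_F\big)^2\le Clk+C\,\frac{k^2\log^3k}m .
\]
Since $lk\le k^2/m$, the proposition follows. \qed

\section{Matrices of arbitrary rank: Proof of Theorem \ref{th-all}}

\begin{proof}[Proof of Theorem \ref{th-all}]
Scale $\A$ so that $\sigma_{k+1}=1$, and put $r=t-k$. Let $\psi$ be the quotient of the $r$-th and the $(r-1)$-th elementary symmetric polynomials in $t$ variables. Then
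\[
e_k(\A)/e_{k+1}(\A)=\psi(\sigma_1^{-2},\ldots,\sigma_t^{-2}).
\]
Marcus and Lopes \cite{ML57} proved that $\psi(\bs x+\bs y)\ge\psi(\bs x)+\psi(\bs y)$ for positive vectors. As $\psi$ is positive and homogeneous of degree one, it is concave and nondecreasing. We may therefore lower its last $r$ arguments to $1$.

By continuity, $\bs x\mapsto\psi(\bs x,1,\ldots,1)$ is concave on $[0,1]^k$. At a vertex with $a$ ones it equals $\binom{r+a}r\big/\binom{r+a}{r-1}=(1+a)/r$. Hence it is at least $(1+\sum_ix_i)/r$ on the whole cube. This gives
\[
\frac{e_{k+1}(\A)}{e_k(\A)}\le\frac{t-k}{1+\sum_{i\le k}\sigma_i^{-2}},
\]
and Lemma \ref{lem-ZO} completes the proof.
\end{proof}

\section{The lower bound: Proof of Theorem \ref{th-low}}

A \emph{Gaussian matrix} is a matrix with independent standard normal entries. We use the standard fact \cite{DS01} that for an $a\times a'$ Gaussian matrix with $a\ge a'$, each of the events
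\begin{equation}\label{eq-DS}
\sigma_1>\sqrt a+\sqrt{a'}+x,\qquad\sigma_{a'}<\sqrt a-\sqrt{a'}-x
\end{equation}
has probability at most $e^{-x^2/2}$.

\begin{lemma}\label{lem-gauss}
Let $k$ be sufficiently large, and let $\bs G,\bs G'$ be independent $k\times k$ Gaussian matrices. Let $\bs D\in\R^{k\times k}$ be fixed, with all singular values in $\{0,1\}$ and rank at least $k/2$. With probability at least $1-50^{-k}$, the matrix $\bs Z=\bs G^{-1}\bs D(\bs G')^{-T}$ satisfies $\|\bs Z\|_F^2\ge c$ and $\|\bs Z\|_2^2\ge c/\sqrt k$.
\end{lemma}
\begin{proof}
See Appendix \ref{app-gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-low}]
Put $M=\lfloor3k/2\rfloor$, and let $\bs G,\bs G'$ be independent $M\times k$ Gaussian matrices. For $k$-subsets $I,J\subset[M]$ and an $M\times M$ diagonal sign matrix $\bs D$, consider
\begin{equation}\label{eq-Zlow}
\bs Z=(\bs G_{I,:})^{-1}\bs D_{I,J}(\bs G'_{J,:})^{-T}.
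\end{equation}
There are at most $8^M\le23^k$ triples $(I,J,\bs D)$, and $\bs D_{I,J}$ has rank $|I\cap J|\ge k/2$. By \eqref{eq-DS} and a union bound, we can fix $\bs G,\bs G'$ so that $\sigma_k(\bs G),\sigma_k(\bs G')\ge\sqrt k/10$ and every matrix \eqref{eq-Zlow} satisfies the bounds of Lemma \ref{lem-gauss}.

Let $h$ be a power of two, let $\bs H$ be a Hadamard matrix of order $h$, and let $\bs1\in\R^{2h}$ be the all-ones vector. Define
\[
\bs U=\bs G\otimes\bs1,\qquad\bs V=\bs G'\otimes\bs1,\qquad
\bs F=\bs I_M\otimes\begin{pmatrix}\bs H&-\bs H\\-\bs H&\bs H\end{pmatrix},\qquad
\A=\Lambda\bs U\bs V^T+\bs F .
\]
Then $\bs U^T\bs F=\bs0$ and $\bs F\bs V=\bs0$. So $\A$ has rank $t=k+Mh\le3kh$. For large $\Lambda$ we have $\sigma_{k+1}^2=4h$ and $\sigma_k\ge k\theta$.

There are finitely many pairs $(S,W)$, so it suffices to treat each of them as $\Lambda\to\infty$. Suppose that $\bs U_{S,:}$ is singular, and choose $\bs z\ne\bs0$ with $\bs U_{S,:}\bs V^T\bs V\bs z=\bs0$. Then $\A_{S,:}\bs V\bs z=\bs0$. Whenever $(S,W)$ is a $k$-cross, we get $\Res(S,W)\bs V\bs z=\Lambda\bs U\bs V^T\bs V\bs z$, and the error tends to infinity. The case where $\bs V_{W,:}$ is singular is symmetric.

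Now suppose that both are invertible, and put
\[
\bs\Pi_1=\bs I-\bs U(\bs U_{S,:})^{-1}\bs I_{S,:},\qquad
\bs\Pi_2=\bs I-\bs I_{:,W}(\bs V_{W,:})^{-T}\bs V^T .
\]
The residual vanishes on the rows in $S$ and the columns in $W$. Also $\bs\Pi_1\bs U=\bs0$, $\bs V^T\bs\Pi_2=\bs0$ and $(\A_{S,W})^{-1}\to\bs0$. Therefore
\[
\Res(S,W)=\bs\Pi_1\Res(S,W)\bs\Pi_2=\bs\Pi_1\big(\bs F-\bs F_{:,W}(\A_{S,W})^{-1}\bs F_{S,:}\big)\bs\Pi_2\longrightarrow\bs\Pi_1\bs F\bs\Pi_2 .
\]
The limit satisfies
\[
\bs U^\dagger\,\bs\Pi_1\bs F\bs\Pi_2\,(\bs V^\dagger)^T=(\bs U_{S,:})^{-1}\bs F_{S,W}(\bs V_{W,:})^{-T}.
\]
Invertibility forces $S$ and $W$ to contain at most one index from each of the $M$ blocks. The right-hand side is thus a matrix $\bs Z$ of the form \eqref{eq-Zlow}. Since $\sigma_k(\bs U)\sigma_k(\bs V)\ge hk/50$, in both the spectral and the Frobenius norm we have
\[
\|\bs\Pi_1\bs F\bs\Pi_2\|^2\ge c\,h^2k^2\|\bs Z\|^2\ge c\,k\,t\,\sigma_{k+1}^2\|\bs Z\|^2 .
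\]
The two bounds on $\bs Z$ prove the theorem.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem-complete}}\label{app-complete}

Put $r=k-p$. Let the columns of $\bs K\in\R^{n\times r}$ be an orthonormal basis of the vectors in the range of $\bs C$ that vanish on $S_0$. Suppose that $|T|=r$ and $\bs K_{T,:}$ is invertible. Then $T$ is disjoint from $S_0$, and $(S_0\cup T,W)$ is a $k$-cross. Its residual is the only matrix of the form $\A-\bs C\bs\Theta'$ that vanishes on the rows in $S_0\cup T$. It therefore equals $\bs E-\bs K(\bs K_{T,:})^{-1}\bs E_{T,:}$.

Let $\bs y$ be a column of $\bs E$ and let $i\notin T$. By the Schur determinant formula, entry $i$ of the corresponding residual column is $\pm\det[\bs K,\bs y]_{T\cup\{i\},:}/\det\bs K_{T,:}$. The Cauchy--Binet formula now gives
\[
\sum_T\det(\bs K_{T,:})^2\,\|\Res(S_0\cup T,W)\|_F^2\le(r+1)\sum_{\bs y}\det\big([\bs K,\bs y]^T[\bs K,\bs y]\big)\le(r+1)\|\bs E\|_F^2,
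\]
where the sum is over those $T$ with $\bs K_{T,:}$ invertible. The weights $\det(\bs K_{T,:})^2$ sum to one, so some $T$ has the required property. \qed

\subsection{Proof of Lemma \ref{lem-col}}\label{app-col}

Put $\bs Y=\bs G_{:,W}(\bs V_{W,:})^{-T}$, and fix index sets with $|I|=|J|=r$. Let $\widetilde{\bs V}$ be obtained from $\bs V$ by replacing the columns in $J$ with the columns of $(\bs G_{I,:})^T$. By Cramer's rule, $\det\bs V_{W,:}\cdot\det\bs Y_{I,J}=\pm\det\widetilde{\bs V}_{W,:}$. The Cauchy--Binet formula and Fischer's inequality give
\[
\E\det(\bs Y_{I,J})^2\le\det(\widetilde{\bs V}^T\widetilde{\bs V})\le\det\big(\bs G_{I,:}(\bs G_{I,:})^T\big).
\]
Multiply by $\det(\bs D_{J,J})^2$, sum over $I$ and $J$, and use \eqref{eq-er}. This yields
\[
\E\,\sigma_r(\bs Y\bs D)^{2r}\le e_r(\bs G)\,e_r(\bs D)\le\big(e\|\bs G\|_F\|\bs D\|_F/r\big)^{2r}.
\]
Since $3e<9$, Markov's inequality shows that the bound for a given $r$ fails with probability at most $9^{-r}$. These probabilities sum to at most $1/8$. \qed

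\subsection{Proof of Lemma \ref{lem-round}}\label{app-round}

Consider families of probability distributions $\mu_a$ on the supports of the $\bs z_a$, with means $\bs m_a$, such that $\sum_a\bs m_a'=\bs0$ and
\[
f(\mu):=\Big\|\sum_a\bs m_a''\Big\|^2+2\sum_a\Big(\E_{\mu_a}\|\bs z''\|^2-\|\bs m_a''\|^2\Big)\le2\sum_a\E\|\bs z_a''\|^2 .
\]
The original laws form such a family. Choose one whose total support size is smallest, and let $T$ be the set of $a$ for which $\mu_a$ is not a point mass. We claim that $|T|<2r$.

Suppose not. For each $a\in T$, pick two points in the support of $\mu_a$ and let $\bs v_a$ be their difference. Normalize the nonzero vectors among the $\bs v_a''$ to unit length. The resulting Gram matrix has trace at most $|T|$, so fewer than $|T|/2$ of its eigenvalues exceed $2$. Hence the quadratic form
\[
\varphi(\bs\epsilon)=\Big\|\sum_{a\in T}\epsilon_a\bs v_a''\Big\|^2-2\sum_{a\in T}\epsilon_a^2\|\bs v_a''\|^2
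\]
is nonpositive on a subspace of dimension greater than $|T|/2\ge r$. This subspace contains some $\bs\epsilon\ne\bs0$ with $\sum_a\epsilon_a\bs v_a'=\bs0$.

Move mass $x\epsilon_a$ between the two chosen points of $\mu_a$, so that $\bs m_a$ changes by $x\epsilon_a\bs v_a$. The admissible values of $x$ form a compact interval with $0$ in its interior. The constraint $\sum_a\bs m_a'=\bs0$ is preserved. The function $f$ is a quadratic in $x$ whose $x^2$-coefficient is $\varphi(\bs\epsilon)\le0$. So at one endpoint $f$ has not increased and the total support is smaller. This contradiction proves the claim.

Now draw the $\bs w_a$ independently from the $\mu_a$. The $\mathcal H'$-component of their sum has mean zero and variance at most $|T|\beta^2$. The $\mathcal H''$-component has second moment at most $f(\mu)$. Some outcome therefore satisfies the stated bound. \qed

\subsection{Proof of Lemma \ref{lem-gauss}}\label{app-gauss}

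Szarek \cite{Sza90,Sza91} proved that there are absolute constants $C_2,c_2>0$ such that
\[
\mathbb P\big(\sigma_{k+1-s}(\bs G)>C_2s/\sqrt k\big)\le C_2e^{-c_2s^2},\qquad1\le s\le k/2 .
\]
We also use the bound $\mathbb P(\chi_f^2\le\delta f)\le(\delta e^{1-\delta})^{f/2}$ for $0<\delta<1$. Take $s=\lceil K\sqrt k\rceil$. We choose the absolute constant $K$ large, the absolute constant $\delta$ small, and then $k$ large. With these choices, each of the six events used below fails with probability at most $100^{-k}$.

The first two events are that the $s$ smallest singular values of $\bs G$ and of $\bs G'$ are at most $C_2s/\sqrt k$. Let $\bs O,\bs O'\in\R^{k\times s}$ contain the corresponding left singular vectors. In the bases of right singular vectors of $\bs G$ and $\bs G'$, the matrix $\bs Z$ has an $s\times s$ block $\bs Z_0$ with
\begin{equation}\label{eq-Z0}
\|\bs Z_0\|_F\ge\frac k{C_2^2s^2}\,\|\bs O^T\bs D\bs O'\|_F .
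\end{equation}
The last norm depends only on the ranges of $\bs O$ and $\bs O'$, which are independent and uniformly distributed. We may realize them as the ranges of independent $k\times s$ Gaussian matrices $\bs L,\bs L'$. Then
\[
\|\bs O^T\bs D\bs O'\|_F\ge\frac{\|\bs L^T\bs D\bs L'\|_F}{\|\bs L\|_2\|\bs L'\|_2}.
\]

The next three events are $\|\bs L\|_2\le3s$, $\|\bs L'\|_2\le3s$ and $\|\bs D\bs L'\|_F^2\ge ks/4$. Their probabilities are bounded by \eqref{eq-DS} and the $\chi^2$ estimate. Let $\rho$ be the number of singular values of $\bs D\bs L'$ whose square is at least $k/8$. On these events $9s^2\rho+ks/8\ge ks/4$, so $\rho s\ge k/72$.

Conditionally on $\bs L'$, the quantity $\|\bs L^T\bs D\bs L'\|_F^2$ is at least $k/8$ times a $\chi^2_{\rho s}$ variable. The sixth event is that this variable is at least $\delta\rho s$. We then have $\|\bs L^T\bs D\bs L'\|_F\ge\sqrt\delta\,k/24$.

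Since $s^2\le4K^2k$, \eqref{eq-Z0} gives $\|\bs Z\|_F^2\ge\|\bs Z_0\|_F^2\ge c$. Finally, $\|\bs Z\|_2^2\ge\|\bs Z_0\|_F^2/s\ge c/\sqrt k$. \qed

\end{document}
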